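\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\pP#1{\mathcal{P}_{#1}^{\mathrm{even}}}
\def\id#1{\langle #1\rangle}

\begin{document}
\title{A classification of the shellable posets of even subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph $G$ with multiple edges and an admissible collection $A$ define a poset of $A$-even subgraphs, which enters the cohomology of the real toric manifold associated with $G$. B.~Park and S.~Park found the graphs for which all the posets coming from this manifold are shellable, and they asked which individual pairs $(G,A)$ give a shellable poset. We answer this question completely, and show that for these posets shellability is equivalent to the sequential Cohen--Macaulay property. As a consequence, we also answer their question on the graphs $G$ whose poset is shellable for every $A$.
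\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All graphs and posets in this paper are finite. A graph has no loops, but it may have multiple edges unless it is called simple.

A shelling builds a simplicial complex one facet at a time, in a way that forces the complex to be a wedge of spheres up to homotopy. We use the notion in the nonpure form of Bj\"orner and Wachs~\cite{BW1996}. It is useful in toric topology, because the integral cohomology groups of a real toric manifold are determined by an $h$-vector and the cohomology of certain simplicial complexes~\cite{CC}.

A graph $G$ defines a real toric manifold through its pseudograph associahedron~\cite{CDF,CPP}. For this manifold the complexes in question are described by posets $\pP{H,A}$ of even subgraphs. Here $H$ runs over the \emph{PI-graphs} of $G$, which are obtained from induced subgraphs by replacing some bundles of parallel edges with simple edges, and $A$ runs over the set $\mathcal A(H)$ of admissible collections of $H$. The definitions are recalled in Section~\ref{sec:main}.

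Choi and H.~Park~\cite{CP} proved that these posets are shellable when $G$ is simple. Answering a question in~\cite{CPP}, B.~Park and S.~Park~\cite{PP} proved that, for a connected non-simple graph $G$, all of them are shellable exactly when $G$ belongs to one of six families. Two of the families, $\tilde P_{n,m}$ and $\tilde P'_{n,m}$, consist of a bundle of $m$ edges and a path on $n-2$ further vertices, whose first vertex is adjacent to one or to both endpoints of the bundle, respectively. In the other four, $n$ is odd and the path ends in a fork or a triangle. Later work on such posets, for example~\cite{CY1,CY2}, concerns building sets and simple graphs.

The theorem of~\cite{PP} is about all the posets of a graph at once. Outside the six families it shows that some poset is not shellable, but it does not decide a given one. The following questions are raised in~\cite[Section~8]{PP}, where graphs with one bundle are proposed as a first case of~(1). To our knowledge they have remained open.

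\begin{question}[\cite{PP}]\label{question}
(1) For which pairs $(G,A)$ is $\pP{G,A}$ shellable?

(2) For which graphs $G$ is $\pP{G,A}$ shellable for every $A\in\mathcal A(G)$?
\end{question}

We answer both. The poset of a disconnected graph is the product of the posets of its components, and a product of bounded posets is shellable if and only if each factor is (see~\cite[Theorem~2.1]{PP}). Thus we consider connected graphs.

\begin{theorem}[Main result]\label{main}
Let $G$ be a connected graph and $A\in\mathcal A(G)$. The following are equivalent.
\begin{enumerate}
\item $\pP{G,A}$ is shellable.
\item $\pP{G,A}$ is sequentially Cohen--Macaulay over some field.
\item $(G,A)$ is of one of the types {\rm(I)--(V)} in Definition~\ref{def:types}.
\end{enumerate}
\end{theorem}

Type (I) is the main one. It is a local condition on the bundles, and it allows any underlying simple graph and any number of bundles. For instance, it holds if each bundle has an endpoint that is not in $A$ and lies on no other bundle. A graph of type (II) or (III) is a path with at most four further vertices at each end, and a graph of type (IV) or (V) has four vertices.

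\begin{corollary}\label{cor}
Let $G$ be a connected non-simple graph.
\begin{enumerate}
\item If $G$ has exactly one bundle and $A\in\mathcal A(G)$, then $\pP{G,A}$ is shellable if and only if an endpoint of the bundle is not in $A$, or $G$ is $\tilde P_{n,m}$ or $\tilde P'_{n,m}$.
\item $\pP{G,A}$ is shellable for every $A\in\mathcal A(G)$ if and only if $G$ has exactly one bundle and an odd number of vertices, or $G$ is $\tilde P_{n,m}$ or $\tilde P'_{n,m}$.
\end{enumerate}
\end{corollary}

The characterization in~\cite{PP} follows from Corollary~\ref{cor} and is not used in our proofs. For necessity we develop the method of~\cite[Section~4]{PP}, which exhibits disconnected intervals, and we add obstructions in the first homology. For sufficiency, the recursive atom orderings of~\cite{PP} are no longer available, since some posets of type (I) are not CL-shellable (Proposition~\ref{prop:notCL}). We instead divide the chains into classes and shell the classes one after another.

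Section~\ref{sec:prelim} collects facts on shellability, and Section~\ref{sec:main} defines the posets and the five types. Section~\ref{sec:nec} proves the implication (2)$\Rightarrow$(3) of Theorem~\ref{main}, and Section~\ref{sec:suff} proves (3)$\Rightarrow$(1). Section~\ref{sec:cor} derives Corollary~\ref{cor}, and Section~\ref{sec:last} contains some remarks.

\section{Preliminaries: Shellability and its obstructions}\label{sec:prelim}

An ordering $C_1,C_2,\ldots$ of the maximal chains of a poset is a \emph{shelling} if for all $i<k$ there is $x\in C_k\setminus C_i$ such that $C_k\setminus\{x\}\subset C_j$ for some $j<k$; see~\cite{BW1996}. A poset is \emph{sequentially Cohen--Macaulay} over a field if, for every $d$, the subcomplex of its order complex generated by the $d$-dimensional faces is Cohen--Macaulay over that field. A shellable poset has this property over every field, and the property passes to open intervals; see~\cite{BWW}. In particular, (1) implies (2) in Theorem~\ref{main}.

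\begin{lemma}\label{lem:top}
Let $Q$ be an open interval of a sequentially Cohen--Macaulay poset.
\begin{enumerate}
\item At most one component of $Q$ has more than one element.
\item Suppose that no maximal chain of $Q$ has exactly two elements. Then the set of non-isolated elements of $Q$ is not a union of two connected upper sets whose intersection has more than one component.
\end{enumerate}
\end{lemma}

\begin{proof}
The subcomplex generated by the $1$-dimensional faces is connected, which gives (1). In (2), the subcomplex generated by the $2$-dimensional faces is the $2$-skeleton of the non-isolated part, so this part has $H_1=0$. The Mayer--Vietoris sequence of two such upper sets would give $H_1\ne0$.
\end{proof}

\section{The poset $\pP{G,A}$ and the main result}\label{sec:main}

Let $G$ be a connected graph with vertex set $V$. A \emph{bundle} is a maximal set of at least two edges with the same endpoints, and we write $uv$ for the bundle between $u$ and $v$. Let $\cC_G$ be the union of $V$ and the bundles. A subgraph is \emph{semi-induced} if it has at least one edge between any two of its vertices that are adjacent in $G$. All subgraphs below are semi-induced, and we identify them with subsets of $\cC_G$.

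A set $A\subset\cC_G$ is \emph{admissible} if $|A\cap V|$ is even, $A$ contains every vertex that lies on no bundle, and $A$ contains a positive even number of edges of each bundle. We fix such an $A$. A set $D\subset\cC_G$ is \emph{even} or \emph{odd} according to the parity of $|D\cap A|$. The poset $\cP=\pP{G,A}$ consists of the subgraphs all of whose components are even, ordered by inclusion. It contains $\emptyset$ and $G$.

An edge in $A$ is an \emph{$A$-edge}. A vertex is \emph{solid} if it is in $A$, and \emph{hollow} otherwise. Two vertices are \emph{mates} if a bundle joins them; every hollow vertex has a mate. A \emph{cluster} is a component of the graph on $V$ whose edges are the bundles. It is \emph{trivial} if it has one vertex. A \emph{port} of a cluster is a vertex of it that has a neighbor outside it. The words `neighbor' and `adjacent' always refer to $G$.

\begin{definition}
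A cluster is \emph{tame} if it is one of the following.
\begin{itemize}
\item[(a)] A star whose leaves are hollow. This includes a trivial cluster, and a single bundle with a hollow endpoint.
\item[(b)] A star with a hollow center, whose leaves are solid and have no other neighbor.
\item[(c)] A hollow vertex $z$ with two solid mates $p$ and $q$, which are adjacent and are not ports. If $p$ and $q$ are mates, then we require that $zp$ and $zq$ are contained in $A$.
\end{itemize}
A cluster of solid vertices is a \emph{head} if it has two vertices, or if it has three pairwise adjacent vertices and each port is joined to the other two by bundles contained in $A$.
\end{definition}

Let $H$ be a head and $W$ a nonempty union of clusters. We say that $H$ is \emph{tied} to $W$ if $V$ is the disjoint union of $H$, trivial clusters $x_1,\ldots,x_n$ ($n\ge0$), and $W$, and only consecutive terms of the sequence $H,x_1,\ldots,x_n,W$ are adjacent. A \emph{stub} is either a trivial cluster, or a bundle $zl$ with exactly two edges such that $z$ is hollow, $l$ is solid, and every path from $l$ to $H$ passes through~$z$.

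\begin{definition}\label{def:types}
The five types of pairs $(G,A)$ are as follows.
\begin{itemize}
\item[(I)] Every cluster is tame.
\item[(II)] $V$ is a head, or a head $H$ is tied to a set $W$ whose vertices and bundles are those of
\begin{itemize}
\item one stub; or
\item two stubs that share at most a hollow vertex, and $|H|=3$; or
\item one bundle with hollow endpoints and exactly two $A$-edges, and $|H|=3$.
\end{itemize}
\item[(III)] A head is tied to another head, and each of the two has exactly two vertices, two edges and one port.
\item[(IV)] $G$ has four vertices, $A=\cC_G$, and the bundles form a $4$-cycle. Either both diagonals are simple edges, or exactly one is and every bundle has two edges.
\item[(V)] $V=\{z,l,p,q\}$, where $z,l$ are hollow and $p,q$ are solid and adjacent. The bundles are $zl$, $zp$, $zq$ and possibly $pq$. The bundles $zp$ and $zq$ are contained in $A$, and $zl$ has exactly two $A$-edges.
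\end{itemize}
Simple edges are arbitrary unless they are restricted above.
\end{definition}

\section{Pairs which admit a non-shellable interval}\label{sec:nec}

In this section we assume that $\cP$ is sequentially Cohen--Macaulay, and we show that $(G,A)$ is of one of the five types.

\subsection{Two obstructions}

Let $I\in\cP$. A \emph{state} of a vertex $v\notin I$ over $I$ consists of $v$ and one edge from each bundle between $v$ and $I$. An \emph{extension} of $I$ is a state, or a single edge not in $I$ whose endpoints are in $I$. Adding an even extension to $I$ gives an element of $\cP$. Two vertices or extensions outside $I$ are \emph{linked} if they are joined by an edge of $G$ or through a component of $I$. When we construct an interval, a bundle with an edge outside $A$ may be treated as a simple edge, by using only that edge.

Every vertex $v\notin I$ \emph{generates} an odd extension in its cluster, as follows. Take a state of $v$. If it is even, add it to $I$, choose a mate $v'$ of $v$, and take a state of $v'$ if $v'$ is missing. If that is also even, add it. If no odd extension has been found by then, take a missing $A$-edge of $vv'$.

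A set $S\subset V$ is \emph{realizable} if it is the vertex set of an element of $\cP$. This means that each component of $G[S]$ is even or contains a bundle. A disjoint union of realizable sets is realizable. Put $\hat v=\{v\}$ if $v$ is solid, and let $\hat v$ consist of $v$ and one of its mates if $v$ is hollow. If $u$ is solid and adjacent to $v$, then $\{u\}\cup\hat v$ is realizable.

Let $T$ be a star of $k\in\{1,2,3\}$ bundles disjoint from $I$, and suppose that an odd state is chosen for each vertex of $T$. A \emph{spare} is one of the following:
\begin{itemize}
\item an odd extension outside $T$ that is linked to $T$;
\item a further $A$-edge parallel to an $A$-edge of a chosen state;
\item when $k=2$, a third $A$-edge of a bundle of $T$.
\end{itemize}

\begin{lemma}\label{lem:star}
There is no such star with $3-k$ disjoint spares satisfying the following.
\begin{enumerate}
\item The only bundles among the vertices of $T$ and of the spares are those of $T$.
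\item If $k\ge2$, then no leaf has a mate in $I$ or is linked to another leaf or a spare extension.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J\in\cP$ consist of $I$, the states, two $A$-edges from each bundle of $T$, and the spares. If $M\in(I,J)$ meets $T$, then it meets $T$ in a subtree, by (2). A subtree with odd states and one $A$-edge in each bundle is odd. Hence $M\setminus I$ arises from such a set by adding an odd number of edges and spare extensions, and this number is one because $M\ne J$. So $M$ has exactly one \emph{surplus}, which is a pair of parallel edges incident with $T$ or a spare extension. Comparable elements have the same surplus. An element missing $T$ consists of $I$ and two spares, and it is isolated.

If $k=1$, each of the two spares gives a surplus that occurs both with one vertex of $T$ and with two. If $k\ge2$, each bundle of $T$ gives a surplus that occurs both with one leaf and with two. Thus two components contain comparable pairs, contrary to Lemma~\ref{lem:top}(1).
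\end{proof}

The case of two spare extensions, and the first interval in the next proof, are essentially the obstructions used in~\cite{PP}.

\begin{lemma}\label{lem:loop}
Let $pq$ be a bundle disjoint from $I\in\cP$. Suppose that $p$ has a mate in $I$ and $q$ has an odd state. Then
\begin{enumerate}
\item $p$ is hollow, and exactly one bundle joins $\{p,q\}$ to $I$;
\item $p$ or $q$ has a mate outside $I\cup\{p,q\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a state of $p$ whose edges are $A$-edges. Let $a$ be one of them, and let $a'$ be another $A$-edge parallel to $a$. Suppose that the state is even. Let $J$ consist of $I$, this state, an odd state of $q$, the edge $a'$, and two $A$-edges of $pq$. Then $(I,J)$ has two components with three elements each, one using $a$ and the other $a'$. So the state is odd. By symmetry, if $q$ has a mate in $I$, then its states made of $A$-edges are odd. Two bundles between $\{p,q\}$ and $I$ would now give two spares for $T=pq$. This proves (1).

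If (2) fails, add even extensions outside $\{p,q\}$ to $I$ as long as possible. The states of $p$ and $q$ do not change. By (1), $q$ is solid and $G-\{p,q\}$ is odd, so we do not reach $G-\{p,q\}$. As $G$ is connected, some remaining extension is linked to $p$ or $q$. This extension and $a'$ are two spares, contrary to Lemma~\ref{lem:star}.
\end{proof}

Taking $I$ to be a hollow vertex in Lemma~\ref{lem:loop}(1), we obtain the following.
\begin{itemize}
\item[(F1)] No triangle of bundles has two hollow vertices.
\item[(F2)] If two solid vertices are mates, then they have the same hollow mates.
\end{itemize}

\subsection{The possible clusters}

\begin{proposition}\label{prop:clusters}
Every cluster is tame or a head, unless $(G,A)$ is of type {\rm(IV)} or {\rm(V)}.
\end{proposition}

\begin{proof}
We fix a nontrivial cluster.

\smallskip
(Case 1) Suppose that a hollow vertex $z$ of the cluster has at least two mates, one of them solid. Let $Z$ be the set of mates of $z$, and $Z_1$ the set of solid ones. For a realizable set $S\not\ni z$ and $q\in Z_1\setminus S$, Lemma~\ref{lem:loop}(1) gives:
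\begin{itemize}
\item[(F3)] If $q$ has no mate in $S$, then $|S\cap Z|\le1$. If $|S\cap Z|=1$, then $q$ has no mate in $S$.
\end{itemize}
Three vertices $p,q,r\in Z_1$ cannot carry two bundles $pq$ and $qr$, by Lemma~\ref{lem:loop}(1) over $\{z,r\}$. So if three vertices of $Z_1$ include an adjacent pair, they include one in which the third has no mate. An adjacent pair is realizable, and (F3) gives:
\begin{itemize}
\item[(F4)] If two vertices of $Z_1$ are adjacent, then $|Z_1|=2$.
\end{itemize}

Call a realizable set $S\not\ni z$ \emph{special} if $S\cap Z=\{u\}$ for some $u$ with $Z_1\setminus\{u\}\ne\emptyset$. Suppose first that there is no special set. Then $Z=Z_1$. No $u\in Z$ has a neighbor $v\notin Z\cup\{z\}$, since otherwise $\hat v$ or $\{u\}\cup\hat v$ is special. By (F4), the cluster has the form (b) or (c). The last requirement in (c) follows from Lemma~\ref{lem:loop}(1) over $\{z\}$.

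Now let $S$ be special. Adding a hollow vertex to $S$ and using (F3), we see that no vertex of $Z_1\setminus\{u\}$ has a hollow mate outside $Z\cup\{z\}$. It has none in $Z$ by (F1). In the same way, $Z\setminus Z_1\subset\{u\}$. If $Z_1\setminus\{u\}=\{q\}$, then by (F2) and (F3) the only mate of $q$ is $z$, contrary to Lemma~\ref{lem:loop}(2). Hence there are distinct $q,q'\in Z_1\setminus\{u\}$.

Suppose that two vertices of $Z_1$ are adjacent. Then $Z_1=\{q,q'\}$ and $u$ is hollow. Over $I=\{u\}$, a second $A$-edge of $zu$ is a spare for $T=zq$ and for $T=zq'$. A third $A$-edge of $zu$ would be another spare. So would the extension generated by a fifth vertex adjacent to the cluster. If $zq'$ had an edge outside $A$ and $q,q'$ were not mates, then $q'$ would be another spare for $zq$. If $q,q'$ are mates, then $zq'\subset A$ by Lemma~\ref{lem:loop}(1) over $\{z\}$. The same holds for $zq$, so the pair is of type (V).

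Suppose finally that no two vertices of $Z_1$ are adjacent. Let $S$ be any connected special set containing $u$. By Lemma~\ref{lem:star} for the star with center $z$ and leaves $q,q'$, both leaves are adjacent to $S$. So $S$ contains no bundle, for otherwise $S\cup\{q\}$ is realizable and violates (F3). If $u$ is hollow, take $S=\{u\}$ and $v=u$. If $u$ is solid, it has a neighbor $v\in S$. Then $\{u\}\cup\hat v$ is special, so $v$ is solid, and we take $S=\{u,v\}$. In both cases $v$ is adjacent to $q$ and $q'$.

Let $J$ consist of $S\cup\{z,q,q'\}$ and two $A$-edges from each of $zu$, $zq$, $zq'$. Every element of $(\emptyset,J)$ contains $z$ or $v$. Those containing $z$ form a connected upper set. So do those containing $v$, since the minimal ones lie below $S\cup\{q,q'\}$. An element containing both has two edges in exactly one of the three bundles, so the intersection is disconnected. Every maximal element contains $z,q,q'$, and it contains $u$ if it contains $v$. Therefore either $S\cup\{q,q'\}$, or $\{z,q\}$ with one edge, lies strictly between it and any given minimal element below it. This contradicts Lemma~\ref{lem:top}(2).

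\smallskip
(Case 2) Suppose that the cluster has a hollow vertex and Case 1 does not apply. If a solid vertex has a hollow mate, then by (F2) all its mates are hollow, and they have no other mates. If all vertices are hollow, then there is no triangle of bundles by (F1), and no path of three bundles by Lemma~\ref{lem:loop}(1) over its two ends. In either case the cluster has the form (a).

\smallskip
(Case 3) Suppose that all vertices of the cluster are solid, and that there are at least three. Lemma~\ref{lem:loop}(1) now reads:
\begin{itemize}
\item[(F5)] If a bundle $pq$ of the cluster avoids a realizable set $S$ and $p$ has a mate in $S$, then $q$ has an odd number of mates in $S$, joined to $q$ by bundles contained in $A$.
\end{itemize}

Suppose that there is a path $1,2,3,4$ of bundles. By (F5) for $\{1,2\}$ and $\{3,4\}$, the bundles on these vertices form a $4$-cycle, and by symmetry all four are contained in $A$. If a further vertex $x$ is adjacent to $1$, then (F5) fails for the bundle $23$ and one of the sets $\{1\}\cup\hat x$ and $\{1,4\}\cup\hat x$. Hence $|V|=4$.

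If neither diagonal is an edge, let $J$ have two edges in $12$ and $34$, and one in $23$ and $41$. In $(\emptyset,J)$ the elements with no parallel edges are isolated, and the others form two components with three elements each. So some diagonal is an edge. If the other is not, then Lemma~\ref{lem:star} with $k=2$ excludes a third edge in any bundle. The pair is of type (IV).

Otherwise the cluster is a triangle or a star. If a vertex $p$ of a triangle has an outside neighbor $x$, then (F5) for $\{p\}\cup\hat x$ shows that both bundles at $p$ are contained in $A$. So a triangle is a head.

In a star, (F5) shows that a realizable set avoiding the center contains all the leaves or none. So no leaf is a port, and two leaves can be adjacent only if there are no other leaves. Lemma~\ref{lem:star} with $k=3$ shows that there are exactly two leaves. By parity the center has an outside neighbor, which generates a spare. By Lemma~\ref{lem:star} with $k=2$, the leaves are adjacent. If one bundle had an edge outside $A$, then its leaf would be a second spare for the other bundle. So the cluster is a head.
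\end{proof}

\subsection{Graphs with a head}

\begin{lemma}\label{lem:head}
Let $H$ be a head, and let $I\in\cP$ be disjoint from $H$.
\begin{enumerate}
\item Two disjoint odd extensions outside $H$ that are linked to $H$ must be states of mates.
\item If $v\notin H$ has an odd state linked to $H$, then $v$ has no mate in $I$ and no mate with an even state.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two ports lie on a bundle of $H$, so (1) follows from Lemma~\ref{lem:star}.

For (2), let $D_1$ be the odd state. If $v$ has a mate in $I$, let $D$ be $D_1$ with a further $A$-edge to that mate. Otherwise let $D$ be $D_1$ with an even state of a mate $v'$ and an $A$-edge of $vv'$. Then $D$ is even, and exactly two subgraphs $I\cup D_1$ and $I\cup D_2$ lie strictly between $I$ and $I\cup D$. Here $D_2$ is even or linked to $H$.

Let $pq$ be a bundle of $H$ with $p$ linked to $v$, and let $J$ consist of $I\cup D$, $p$, $q$, and two $A$-edges of $pq$. In $(I,J)$, the elements whose part outside $H$ is $I\cup D_1$ have an odd part in $H$, so they are comparable with no other element. There is a comparable pair among them, and also among the elements whose part outside $H$ is $I\cup D_2$. This contradicts Lemma~\ref{lem:top}(1).
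\end{proof}

The following completes the proof of (2)$\Rightarrow$(3) in Theorem~\ref{main}.

\begin{proposition}\label{prop:head}
If $G$ has a head $H$, then $(G,A)$ is of type {\rm(II)} or {\rm(III)}.
\end{proposition}

\begin{proof}
We may assume $V\ne H$. By Proposition~\ref{prop:clusters}, every cluster is tame or a head. Call $S\subset V\setminus H$ \emph{attached} if it is empty, or connected and adjacent to $H$. Let $\delta(S)$ be the largest number of $A$-edges that can be deleted from $G[S]$ without emptying a bundle. Each bundle contributes at least one to $\delta(S)$, with equality exactly when it has two edges. Deleting $d\equiv|S\cap A|\pmod 2$ such edges gives an element of $\cP$ with $d$ odd extensions linked to $H$. Each further cluster adjacent to $H\cup S$ generates one more. So Lemma~\ref{lem:head}(1) gives the following for an attached set $S$.
\begin{itemize}
\item[(F6)] $\delta(S)\le1$ if $S$ is even, and $\delta(S)\le2$ if $S$ is odd.
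\item[(F7)] If $S$ is a realizable union of clusters, then at most one further cluster is adjacent to $H\cup S$, and none is if $S$ is odd.
\end{itemize}

Suppose that another head $H'$ has three vertices. Let $Y$ be the interior of a shortest path from $H$ to $H'$, and let $v\in H'$ be its end. By (F6) for $Y\cup H'$, the set $Y$ is even. Over the realizable set $Y\cup(H'\setminus\{v\})$, the vertex $v$ violates Lemma~\ref{lem:head}(2). By symmetry, \emph{if there are two heads, then both have two vertices}.

\begin{claim}\label{claim:next}
Let $S$ be an even attached union of clusters, and let $\beta$ be a further cluster adjacent to $H\cup S$. Then $\beta$ is trivial, or a head with two edges, or a stub with $V=H\cup S\cup\beta$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:next}]
If $S\ne\emptyset$, then $\beta$ is adjacent to $S$, by (F7) for the empty set. A head $\beta$ has two edges by (F6). Let $\beta$ be tame and nontrivial, and put $I=G[S]$. Each solid vertex of $\beta$ has a hollow mate, so by Lemma~\ref{lem:head}(2) it is not adjacent to $H\cup S$. Hence a hollow $z\in\beta$ is adjacent to $H\cup S$.

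By the same lemma over $I\cup\{z\}$, every mate $l$ of $z$ is solid and $zl\subset A$. By (F6), $zl$ has two edges and $z$ has no second mate. A second mate of $l$ would be hollow, and it would violate Lemma~\ref{lem:head}(2) after $z$, $l$ and one edge are added to $I$. So $\beta$ is a stub, and (F7) applies to $S\cup\beta$.
\end{proof}

Choose trivial clusters $x_1,\ldots,x_n$, with $n\ge0$ even and as large as possible, such that $x_i$ is the only outside neighbor of $H\cup\{x_1,\ldots,x_{i-1}\}$ for each $i$. Put $X=\{x_1,\ldots,x_n\}$. If $V=H\cup X$, then $x_n$ is a stub and we are done. Otherwise apply Claim~\ref{claim:next} to $X$. Its third outcome is of type~(II).

Suppose that the next cluster is a head $H'$. By (F6) and (F7) for $H'$, the head $H$ also has two edges and $V=H\cup X\cup H'$. Assume that one of the heads has two ports $p$ and $q$. The interval $(X,G)$ has two isolated elements, and every other element has an odd part in each head. Among these other elements, every maximal chain has three members, and there are four maximal ones. Those containing $p$ form a connected upper set, since one of them lies below all four maximal elements. The same holds for $q$. The intersection splits according to the edge of $pq$, contrary to Lemma~\ref{lem:top}(2). So the pair is of type (III).

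Suppose that the next cluster is a vertex $x$, and put $W=V\setminus(H\cup X\cup\{x\})$. We may assume $W\ne\emptyset$. Note that $|H|=3$ whenever $W$ is even. If all neighbors of $x$ in $W$ are trivial clusters, then there are two of them, $y$ and $y'$, by the choice of $n$. Applying (F7) to $X\cup\{x,y\}$ and $X\cup\{x,y'\}$ gives $W=\{y,y'\}$. So let $\beta\subset W$ be a nontrivial cluster adjacent to $x$, and put $S=X\cup\{x\}\cup\beta$.

If $\beta$ is even, then $W=\beta$ by (F7). So $|H|=3$ and $\beta$ is tame. By (F6), $\beta$ is one bundle with hollow endpoints and two $A$-edges, or it consists of two bundles with two edges each. In the latter case it is a pair of stubs, unless all three vertices are hollow. If they are, add a bundle adjacent to $x$, with one of its edges, to $X\cup\{x\}$. Then the third vertex violates Lemma~\ref{lem:head}(2).

If $\beta$ is odd, then by (F6) it is a bundle $zl$ with two edges, where $z$ is hollow and $l$ is solid. A further cluster $\beta'$ adjacent to $S$ is not a head by (F6). So it is a stub by Claim~\ref{claim:next}, and $W=\beta\cup\beta'$ by (F7). By Lemma~\ref{lem:head}(2) for $z$ over $X\cup\{x,l\}$, the vertex $l$ is not adjacent to $x$. By the same lemma for $l$ over $X\cup\{x\}\cup\beta'$, the cluster $\beta'$ is not adjacent to both $x$ and $l$. Hence $\beta$ is a stub, and the pair is of type (II).
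\end{proof}

\section{Shellability of $\pP{G,A}$}\label{sec:suff}

In this section every chain of $\cP$ contains $\emptyset$ and $G$. Given a chain, an element of $\cC_G$ \emph{appears} at the first member that contains it. For $\alpha,\beta\in\cC_G$, we write $\alpha<\beta$, $\alpha\le\beta$, or $\alpha\sim\beta$ if $\alpha$ appears before $\beta$, not after $\beta$, or together with $\beta$, respectively.

\subsection{Schemes and a criterion for shellability}

A \emph{scheme} consists of a poset $(\Pi,\prec)$ of disjoint nonempty subsets of $\cC_G$, called \emph{steps}, and a set of \emph{marked} pairs $(s,t)$ with $s\prec t$. One minimal step may be distinguished as the \emph{root}. The steps cover $\cC_G$, except possibly for some edges outside $A$. These are called \emph{silent} and are treated as simple edges, so they are present whenever their endpoints are. We require that the union of every order ideal of $\Pi$ is a subgraph, and we identify the two. The ideal generated by $t$ is denoted by $\id t$. A chain \emph{follows} the scheme if its members are ideals and $s<t$ for every marked pair $(s,t)$.

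Let $J$ be an ideal. A step $s$ is \emph{held} in $J$ if $(s,t)$ is marked for some $t\in J$. A step of $J$ is \emph{free} in $J$ if it is not in the ideal generated by the steps held in $J$. Such a step is free in every smaller ideal that contains it. A pair $I\subsetneq J$ of ideals in $\cP$ is \emph{clean} if $I$ contains every step held in $J$. Thus a chain of ideals follows the scheme exactly when its consecutive pairs are clean.

A step is \emph{plain} if it is even and is not the lower member of a marked pair. It is \emph{idle} if it is maximal, belongs to no marked pair, and consists of one edge outside $A$. We write $N[t]$ for the set of vertices of $\id t$ together with their neighbors in $G$.

\begin{definition}\label{def:good}
A scheme is \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] Every $\id t$ is a connected subgraph.
\item[(G2)] Let $t$ be a non-idle step, and let $s\ne t$ be free in $\id t$ and not plain. Then $t$ is odd. If $s$ is not the root, then moreover $N[s]=N[t]$ and $t$ is not the upper member of a marked pair.
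\item[(G3)] A clean pair that differs by one even step, or by two odd steps, is a cover in $\cP$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:criterion}
Suppose that the chains of $\cP$ are partitioned into classes $\Sigma_1,\Sigma_2,\ldots$ such that every subchain of a chain in $\Sigma_i$ lies in some $\Sigma_j$ with $j\le i$. If each class is the set of chains following a good scheme, then $\cP$ is shellable.
\end{theorem}

Within a class we order the chains lexicographically from the top. This part of the argument is a relative version of the recursive coatom orderings of Bj\"orner and Wachs~\cite{BW1983,BW1996}; compare also~\cite{HS}.

\subsection{Proof of Theorem~\ref{thm:criterion}}

Fix a good scheme and an ideal $J\in\cP$. Let $J^\circ$ be $J$ without its idle steps; its components are even. An ideal $F\subset J^\circ$ is a \emph{stage} of $J$ if the following hold.
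\begin{itemize}
\item[(S1)] No step free in $F$ is held in $J$.
\item[(S2)] At most one component of $F$ is \emph{open}, meaning that it contains an odd step free in $F$ and is not a component of $J^\circ$.
\item[(S3)] If the root is in $J\setminus F$, then no odd step is free in $F$.
\end{itemize}
A \emph{filtration} of $J$ is a sequence of stages $\emptyset=F_0\subset\cdots\subset F_m=J^\circ$ such that $F_k\setminus F_{k-1}$ contains exactly one step $s_k$ free in $F_k$. Its \emph{list} is $s_1,\ldots,s_m$, followed by the idle steps $s_{m+1},s_{m+2},\ldots$ of $J$ in a fixed order. The list respects $\prec$. It contains every step free in $J$ and no step held in $J$.

\begin{lemma}\label{lem:extend}
Every initial part of a filtration can be completed.
\end{lemma}

\begin{proof}
Let $F\ne J^\circ$ be a stage. It suffices to find $t\in J^\circ\setminus F$ such that all other steps free in $\id t$ lie in $F$, and $F\cup\id t$ is a stage.

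If some even step of $J^\circ\setminus F$ is not held in $J$, let $t$ be a minimal one. By (G2), the other steps free in $\id t$ are plain, so they lie in $F$. No odd free step is added, so $F\cup\id t$ is a stage.

Otherwise all plain steps of $J^\circ$ lie in $F$. If the root is in $J\setminus F$, start with $t$ equal to the root. If not, and $F$ has an open component $C$, start with any $t\in J^\circ\setminus F$ such that $C\cup\id t$ is connected; it exists by (G1). In the remaining case start with any $t\in J^\circ\setminus F$.

As long as some $s\ne t$ outside $F$ is free in $\id t$, replace $t$ by $s$. By (G2), this does not change $N[t]$. After that, as long as some $(t,t')$ with $t'\in J$ is marked, replace $t$ by $t'$. Each replacement of the second kind enlarges $\id t$. By (G2), the other steps free in $\id{t'}$ are plain or the root, and the root is not free there if we started from it. So they lie in $F$. The final $t$ is not held in $J$, which gives (S1). The choice of the starting step gives (S2) and (S3).
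\end{proof}

Fix a filtration of $J$, and let $I\subsetneq J$ be clean. All steps of $J\setminus I$ are listed. Let $s_j$ be the last one. If $s_j$ is even, put $i=j$. If it is odd, let $s_i$ be the last odd step of $J\setminus I$ before it. Define
\[\varphi_J(I)=J\setminus\{s_i,s_j\}.\]

\begin{lemma}\label{lem:coatom}
$K=\varphi_J(I)$ is an ideal in $\cP$, and $J$ covers $K$.
\end{lemma}

\begin{proof}
A step $t\in K$ above $s_i$ or $s_j$ is not in $I$. So it is listed between $s_i$ and $s_j$, and it is even and non-idle. But then the odd step $s_i$ is free in $\id t$, contrary to (G2). Hence $K$ is an ideal.

If $s_j$ is idle, then clearly $K\in\cP$. Otherwise every odd step of $K\setminus I$ is free in $F_{i-1}\subset K$. A component of $K$ without such a step is even, since $I\in\cP$. A component containing a component of $J^\circ$ is also even. By (S2), at most one component of $K$ remains, and it is even because $K$ is. Now apply (G3).
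\end{proof}

It follows that every chain following the scheme extends to a maximal chain of $\cP$ following it. It also follows that every clean cover $K\subset J$ satisfies $K=\varphi_J(K)$.

\begin{lemma}\label{lem:next}
Let $K\subset J$ be a clean cover. Say that an ideal $I\subset K$ in $\cP$ \emph{selects} $K$ if $I\subset J$ is clean and $\varphi_J(I)=K$. There is a filtration of $K$ with the following property: if $I\subsetneq K$ is clean and $\varphi_K(I)$ selects $K$, then $I$ selects $K$.
\end{lemma}

\begin{proof}
Write $K=J\setminus\{s_i,s_j\}$ with $i\le j$. Let $X\subset K$ consist of the steps held in $J$, the steps $s_k$ with $k>j$, and the odd steps $s_k$ with $i<k<j$. Then $I$ selects $K$ if and only if $X\subset I$.

It suffices to find a list of $K$ with an initial segment that avoids $X$, such that the remaining entries lie in the ideal generated by $X$. Indeed, if $X\subset\varphi_K(I)$, then the last step of $K\setminus I$ is in the initial segment. Hence all of $K\setminus I$ is, and $X\subset I$.

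If $s_j$ is idle, keep the filtration of $J$. Otherwise $F_0,\ldots,F_{i-1}$ are stages of $K$. Let $F'\subset K^\circ\cap F_j$ be the union of $F_{i-1}$ and the ideals $\id{s_k}$ for the even $s_k$ with $i<k<j$. Starting from $F_{i-1}$, repeatedly add $\id t$, where $t$ is minimal among the missing even steps of $F'$ not held in $J$. As in Lemma~\ref{lem:extend}, this continues a filtration of $K$, and it reaches $F'$. No step listed so far is in $X$. Each step of $K\setminus F'$ is either not free in $J$ or some $s_k\in X$, so it lies in the ideal generated by $X$. Complete the filtration by Lemma~\ref{lem:extend}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For each class fix a filtration of $G$. Along a maximal chain $G=J_0\supset J_1\supset\cdots$ of the class, choose the filtration of $J_{a+1}$ by Lemma~\ref{lem:next}, depending only on $J_0,\ldots,J_{a+1}$. Order the maximal chains first by class. Within a class, compare two chains at their first difference from the top. There each removes steps $s_i,s_j$ from the same list, and the one with the lexicographically larger $(j,i)$ comes first. Thus $\varphi_J(I)$ is the first among the clean lower covers of $J$ that contain $I$.

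Call a member of a maximal chain $C$ \emph{removable} if the rest of $C$ lies in an earlier maximal chain. We claim that if $a<b$ and none of $J_{a+1},\ldots,J_{b-1}$ is removable, then $J_b$ selects $J_{a+1}$. This is clear for $b=a+1$. Let $b\ge a+2$. If $J_{a+2}\subset J_a$ were not clean, then $C\setminus\{J_{a+1}\}$ would lie in an earlier class and extend to a maximal chain there. If it were clean with $\varphi_{J_a}(J_{a+2})\ne J_{a+1}$, then $C\setminus\{J_{a+1}\}$ would extend to an earlier maximal chain of the same class. So $J_{a+2}$ selects $J_{a+1}$. By induction, $J_b\subset J_{a+1}$ is clean and $\varphi_{J_{a+1}}(J_b)=J_{a+2}$. Lemma~\ref{lem:next} proves the claim.

Now let $C$ contain a chain $\sigma$ and have no removable member outside $\sigma$. By the claim, $\sigma$ lies in the class of $C$, and $C$ is determined by $\sigma$ from the top down. The first maximal chain containing $\sigma$ has no removable member outside $\sigma$, so it equals $C$. Therefore, if $C'$ precedes a maximal chain $C$, then $C$ has a removable member outside $C\cap C'$. The order is a shelling.
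\end{proof}

\subsection{Construction of the schemes}

We now prove (3)$\Rightarrow$(1) in Theorem~\ref{main}. A \emph{question} is a sequence of elements of $\cC_G$. Its \emph{answer} for a chain is the entry that appears first, ties being broken in favor of earlier entries. In particular, ``$\alpha<\beta$?'' is the question $(\beta,\alpha)$. Passing to a subchain can only move the answer toward the front. So if we repeatedly split a class by the answers to a question, in their order, then the subchain condition of Theorem~\ref{thm:criterion} holds. Empty classes are discarded.

We first ask, for each bundle, the question consisting of its edges with the $A$-edges in front. There is one exception, in type (V). The answer is the \emph{first edge} of the bundle. Later answers will direct the bundles, with $u\to v$ only if $u\le v$. To \emph{orient by} ``$u<v$?'' means to direct $u\to v$ and mark this pair if the answer is yes, and to direct $v\to u$ without a mark otherwise.

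The answers are recorded in a scheme as follows.
\begin{itemize}
\item The step of a vertex $v$ consists of $v$ and the first edges of the bundles directed to $v$. It lies above the step of $u$ if $u\to v$.
\item Every other edge of a bundle directed to $v$ is an \emph{edge step} above the step of $v$. This pair is marked if the edge precedes the first edge in the question.
\item Where indicated, we \emph{merge} steps that are known to appear together. The merged step includes the first edges of the bundles among its vertices.
\item A mark $(s,t)$ is dropped if it follows from another mark $(s',t')$ with $s\preceq s'\prec t'\preceq t$. This changes neither the class nor the free steps of any ideal.
\end{itemize}
Each answer will be recorded, and each further relation will be a consequence of the answers. So every class is the set of chains following its scheme.

Condition (G1) is clear for relations that run along edges of $G$. Condition (G2) for an edge step above $v$ follows from (G2) for the step of $v$. Indeed, if the pair is marked, then no step below the edge is free. If it is not, then the edge is idle, or it is odd and adds no vertex. We check the remaining cases of (G1) and (G2) as we go, and (G3) at the end.

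We use two procedures for three pairwise adjacent vertices $u,p,q$, where $p$ and $q$ are solid mates of $u$.

\smallskip
\noindent\textbf{Procedure A} applies when neither $p$ nor $q$ can appear before both other vertices. Ask ``$p<u$?''. If yes, then $p\sim q<u$. Merge $p$ and $q$, direct both bundles to $u$, and mark the pair. If no, then $u\le p,q$, and we direct both bundles away from $u$. Suppose in this case that $pq$ is a bundle; we will then always have $up,uq\subset A$.
\begin{itemize}
\item If the first edge of $pq$ is in $A$, orient by ``$q<p$?''. The lower of the two steps is even and the upper is odd.
\item Otherwise make the first edge silent. Put every other edge of $pq$ above both $p$ and $q$, and mark both pairs if it precedes the first edge. The unmarked ones are idle.
\end{itemize}
In every application, all neighbors of $p$ and $q$ lie in $N[u]$. So after the answer no, (G2) holds for $p$ and $q$ provided that it holds for the step of $u$ and this step is plain.

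\smallskip
\noindent\textbf{Procedure B} applies when none of $u,p,q$ can appear before both others. Ask ``$u<p$?'' and ``$u<q$?''. If one answer is yes, say the second, then $u\sim p<q$. Merge $u$ and $p$, and put $q$ above them with a mark. If both answers are no, then $p\sim q\le u$. Merge $p$ and $q$ into the root, and direct both bundles to $u$. If in this last case an earlier answer gives $u\le p$ or $u\le q$, merge all three vertices instead. In each case, the only step of these vertices that is free below another is the root, and the step of $u$ above it will be odd.

\smallskip
\noindent\textbf{Type (I).} In a cluster (a) with center $c$, orient by ``$c<l$?'' for each leaf $l$. The steps below $c$ are plain, and no step below a later leaf is free. In a cluster (b), no leaf can appear before the center. Direct all bundles away from the center, whose step is plain. In a cluster (c), use Procedure A with $u=z$. Thus (G2) holds.

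\smallskip
\noindent\textbf{Type (II).} If $V$ is a head, merge its two vertices. Otherwise let $R=G-H$. The clusters of $R$ are tame, and we treat them as in type (I). The \emph{keys} are $x_1,\ldots,x_n$, followed by the keys of $W$. These are the vertex of each trivial stub, the non-first edge of each other stub, or the two $A$-edges of the bundle with hollow endpoints. Every key lies in an odd step.

Ask which port of $H$ appears first, and call it $u$. Then ask ``$y<u$?'' for the keys $y$ in order, until the answer is no. That key is the \emph{partner} $y$. Let $K$ be the last member of the chain without $u$. Let $K'$ be the component of $K\cap R$ adjacent to $H$, or $\emptyset$ if there is none. It is an even ideal. We define an ideal $U\subset K'$ that depends only on the answers.

If $y=x_i$, let $U=K'=\{x_1,\ldots,x_{i-1}\}$. Otherwise $K'$ contains every $x_i$. Since $K'$ cannot contain the solid vertex of a stub $zl$ without $z$, the parity of $K'$ is that of the number of its keys. The total number of keys has the parity of $|H|$. So if $|H|=2$, then there is no partner and $K'=R$; put $U=R$. If $|H|=3$, then $K'$ misses exactly one key. This key is the partner, since $K'$ would contain all keys if $K$ did. Let $U$ be the smallest ideal of $R$ that contains the other keys and makes $H\cup U$ connected. It exists because the ideal generated by those keys misses only vertices of the stub of $y$, whose steps are comparable.

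The partner is a step by itself. Moreover, the following holds.
\begin{itemize}
\item[($\ast$)] If an ideal of $R$ misses $y$, then all odd steps in its component adjacent to $H$ lie in $U$. A step below $y$ that is free in $\id y$ lies in $U$ or is plain.
\end{itemize}
This needs an argument only if $y$ is the key of a stub $zl$. If $z\to l$, then both vertex steps are even, and outside $U$ their only possible mark is the pair $(l,y)$. If $l\to z$, then $l$ appears before $z$ and so has a neighbor in the other stub. That neighbor is separated from $H$ by $z$, and hence $U$ contains $z$ and $l$.

Put all steps of $U$ below the step of $u$, and mark the pairs whose lower member is not plain. This records the answers yes. If there is a partner, ask ``$u<y$?''.

Suppose that the answer is no. Then $u\sim y$, and we merge the two odd steps into an even one. Its ideal is connected and contains the unique neighbor of $H$, and it satisfies (G2) by ($\ast$). There are three possibilities for the rest of $H$.
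\begin{itemize}
\item If $|H|=2$, direct the bundle away from $u$. Mark it if the other vertex precedes $u$ in the question on ports.
\item If $|H|=3$ and $u$ is the only port, use Procedure A.
\item Otherwise $H$ is a triangle of bundles contained in $A$. Let $v,v'$ be its other vertices, in the order of the question on ports, with a non-port last. Direct and mark $uv$ and $uv'$ as for $|H|=2$, and orient by ``$v'<v$?''. The three steps form a chain with parities even, even, odd, and a mark between the outer two is always dropped. The upper two have the same $N[\,\cdot\,]$.
\end{itemize}
In each case (G2) holds.

Suppose that the answer is yes, or that there is no partner. Put $y$, if it exists, above the step of $u$ with a mark. By ($\ast$), the part of $R$ attached to $u$ is even when $u$ appears, so $u$ cannot appear before all other vertices of $H$. If $|H|=2$, merge its vertices. If $|H|=3$, use Procedure B. Conditions (G1) and (G2) follow from the choice of $U$ and ($\ast$).

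\smallskip
\noindent\textbf{Type (III).} Let $u$ and $u'$ be the ports; here $n$ is even. Apply the preceding construction to both heads, with keys $x_1,\ldots,x_n,u'$ for $u$ and $x_n,\ldots,x_1,u$ for $u'$. If a port has a partner, then its set $U$ consists of the earlier keys. If it has none, then by parity everything outside its head appears before it, and $U$ consists of all those steps. This happens for at most one port.

The two constructions are compatible. If the partners are $x_i$ and $x_j$, respectively, then $i$ is odd and $j$ is even. Moreover $i<j$, since otherwise $x_j<u\le x_i<u'\le x_j$. If the partner of $u$ is $u'$, then either $u<u'$ and $u'$ has no partner, or $u\sim u'$ and both constructions merge the same two vertices. Conditions (G1) and (G2) hold as before.

\smallskip
\noindent\textbf{Type (IV).} Let the cycle be $1,2,3,4$, with $1$ adjacent to $3$. Ask ``$1<3$?'' and ``$3<1$?''. If $1\sim3$, merge them and ask ``$2<1$?''. If yes, then $2$ and $4$ are adjacent and $2\sim4$; merge them and put them below $\{1,3\}$ with a mark. If no, put $2$ and $4$ above the plain step $\{1,3\}$.

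By symmetry, it remains to treat $1<3$. Put $3$ above the step of $1$ with a mark. If $2$ and $4$ are adjacent, use Procedure B for $1,2,4$ with $u=1$. If they are not, then every bundle has two edges. For exactly one $v\in\{2,4\}$, all members containing $1$ but not $3$ contain the whole bundle $1v$. Split the class according to $v$; a subchain with $1<3$ has the same $v$. Merge $1$, $v$ and both edges, and put the fourth vertex above them.

Whenever $1$ has been merged with $v\in\{2,4\}$, orient by ``$v'<3$?'', where $v'$ is the fourth vertex. Then the lower of $v'$ and $3$ is even, the upper is odd, and marks remain only between consecutive steps of this chain. Since $N[t]=V$ for all $t$, (G2) holds.

\smallskip
\noindent\textbf{Type (V).} In the question for $zl$, put the edges outside $A$ in front. Procedures A and B are applied to $z,p,q$ with $u=z$.

Suppose that the first edge of $zl$ is not in $A$. Use Procedure A. Then orient by ``$z<l$?'' if $p<z$, and by ``$l<z$?'' otherwise. The steps of $z$ and $l$ are even.

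Suppose that the first edge is $a\in A$, and let $a'$ be the other $A$-edge. Orient by ``$l<z$?''. If $z\le l$, use Procedure A; the step of $l$ is odd and $N[z]=N[l]=V$. If $l<z$, ask ``$z<a'$?''. If yes, mark this pair. Then $z$ cannot appear before both $p$ and $q$, and we use Procedure B. If no, merge $a'$ with the step of $z$, which becomes even, and use Procedure A.

Condition (G2) can now fail only when Procedure A was used and $l<z\le p,q$. In that case the even step of $z$ may form marked pairs with edges $e\notin A$ of $zl$. For each such $e$, and each $v\in\{p,q\}$ whose step is even, ask ``$v<e$?''. If yes, put $e$ above $v$ with a mark; if no, put $v$ above $e$. If every $e$ receives a yes, then all marks from $z$ are dropped and its step is plain. Otherwise its step is held in each of these ideals $\id v$. The steps $e$ are plain, and no step below $e$ is free in $\id e$. So (G2) holds.

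\smallskip
\noindent\textbf{Verification of (G3).} Let $I\subset J$ be clean. We show that every subgraph strictly between them is odd.

Suppose that they differ by one even step. If it is not merged, then it is an extension of $I$ and nothing lies between. A merged step is one of the following:
\begin{itemize}
\item two odd extensions, with at most one edge of a bundle between them;
\item two solid vertices with two $A$-edges between them;
\item three solid vertices with one $A$-edge between any two;
\item an odd state with a second $A$-edge parallel to one of its $A$-edges.
\end{itemize}
In each case all intermediate subgraphs are odd.

Suppose that they differ by two odd steps $s$ and $t$. These are free in $J$ and lie in one component of $J$. Assume first that neither is merged. If they are incomparable, then only $I\cup s$ and $I\cup t$ lie between. Let $s\prec t$. In the constructions above, the root is the only odd step that is free below a vertex step or a partner. So $t$ is an unmarked $A$-edge of a bundle directed to the vertex of $s$. The first edge of this bundle is in $A$: this follows from the order in the question, and for $zl$ in type (V) from the parity of $s$. The two intermediate subgraphs are $I\cup s$ and the one with $t$ in place of the first edge. Both are odd.

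Assume now that $s$ is merged. Then $s$ consists of two odd states and an $A$-edge between them. If $s$ is the root and $t$ is the step of $u$, then $J\setminus I$ is a triangle of odd states and $A$-edges. Otherwise $J$ contains no third vertex of the head or of the triple in Procedure A or B, since $s$ is free and any such vertex is above $s$. For the same reason $J$ does not contain the partner, or in type (IV) any third vertex. By ($\ast$), an odd step outside a head but in its component lies in $U$ and is not free. Hence $t$ is a second $A$-edge between the two vertices of $s$. In both cases all intermediate subgraphs are odd.

Thus all the schemes are good, and Theorem~\ref{thm:criterion} completes the proof of Theorem~\ref{main}.\qed

\section{Graphs whose posets are shellable for every admissible collection}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) If an endpoint of the bundle is hollow, then the pair is of type (I). Otherwise the bundle is a head, and only type (II) is possible, with $V$ a head or with a trivial stub. These are the graphs $\tilde P_{n,m}$ and $\tilde P'_{n,m}$ with $n$ even.

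(2) Suppose that there is one bundle. If $|V|$ is odd, then one endpoint is always hollow. If $|V|$ is even, then both endpoints can be solid. So (1) settles this case.

Suppose that there are several bundles; we find a non-shellable poset. The solid vertices on the bundles may be chosen freely, subject to one parity condition. Assume first that $uv$ and $vw$ are bundles. If $uw$ is also a bundle, make $u$ and $v$ hollow, which violates (F1). Otherwise make $u$ hollow and $v,w$ solid, which violates (F2). If parity forbids this, then no other vertex lies on a bundle, and we make $u,v$ hollow and $w$ solid. This contradicts Proposition~\ref{prop:clusters}.

So assume that the bundles are disjoint. If there are at least three, make two of them heads; no type allows this. If there are two, make the first a head. When $|V|$ is even, make both endpoints of the second hollow. When $|V|$ is odd, let its solid endpoint be one nearest to the head. In neither case is the second bundle a stub or a head, so the pair is of none of the five types.
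\end{proof}

We recover the characterization in~\cite{PP} as follows. By Corollary~\ref{cor}(2), the posets of all PI-graphs of a connected non-simple graph $G$ are shellable exactly when $G$ has one bundle and every connected induced subgraph of even order containing it is $\tilde P_{n,m}$ or $\tilde P'_{n,m}$. Grow a connected induced subgraph from the bundle, one vertex at a time. The condition says that the next vertex is always unique, except possibly when $|V|$ is odd and two vertices remain. Those two vertices complete a path, a fork or a triangle, which gives the six families.

\section{Remarks}\label{sec:last}

The posets of the six families are CL-shellable~\cite{PP}. This does not extend to Theorem~\ref{main}, and a graph on three vertices already gives a shellable poset that is not CL-shellable. For an earlier example of such a poset, see~\cite{VW}.

\begin{proposition}\label{prop:notCL}
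Let $G$ consist of two bundles $zp$ and $zq$ with four edges each, and let $A=\cC_G\setminus\{z\}$. Then $\pP{G,A}$ is shellable but not CL-shellable.
\end{proposition}

\begin{proof}
The pair is of type (I). If the poset is CL-shellable, then so is $[\{z\},G]$, and this interval has a recursive atom ordering~\cite{BW1996}. In particular, if an atom $\alpha$ precedes an atom $\alpha'$ and both lie below $J$, then some atom of $[\alpha',J]$ lies above an atom preceding $\alpha'$.

There are four atoms $\{z,p,a\}$ and four atoms $\{z,q,b\}$. Two of the first three atoms are of the same kind, say $\alpha=\{z,p,a\}$ and then $\alpha'=\{z,p,a'\}$. Choose two later atoms $\{z,q,b\}$ and $\{z,q,b'\}$, and let $J=\{z,p,q,a,a',b,b'\}$. The atoms of $[\alpha',J]$ are $\alpha'\cup\{q,b\}$ and $\alpha'\cup\{q,b'\}$. Neither lies above an atom preceding $\alpha'$, a contradiction.
\end{proof}

For each pair in Definition~\ref{def:types}, the proper part of $\pP{G,A}$ is homotopy equivalent to a wedge of spheres, so its cohomology is torsion-free. We have not counted the spheres, and it would be interesting to derive a formula from the shellings of Section~\ref{sec:suff}. We also do not know whether the cohomology can have torsion for the remaining pairs.

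\end{document}
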